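\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of fixation in the one-dimensional Axelrod model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Axelrod model, every individual carries $F$ cultural features with $q$
possible states each, and neighbors imitate one another at a rate proportional
to their similarity. Lanchier and Scarlatos proved that the model on the
integers fixates and does not cluster when $F/q<(1-1/q)^{F-1}$, in particular
when $F\le cq$ with $e^{-c}=c$, and also when $F=2$ and $q=3$. We derive both
results from one first moment computation at a single edge. The mean number of
times two disagreements annihilate at this edge is at most $1/q$ times the mean
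initial number of disagreements across it. Under either condition, it follows
that a positive fraction of the pairs of neighbors never interact, and these
pairs cut the line into finite systems.
\end{abstract}

\section{Introduction}

Axelrod's model \cite{axelrod} describes how cultures spread when individuals
imitate their neighbors (social influence) and interact more readily with those
who already resemble them (homophily). Fix integers $F,q\ge2$ and label the $q$
states by the elements of $\Z_q:=\Z/q\Z$. The one-dimensional model is the
Markov process
\[
\eta_t:\Z\longrightarrow\Z_q^F,
\]
where $\eta_t(x,i)$ is the state of feature $i$ at vertex $x$, with the
following transitions. If $x$ and a neighbor $y=x\pm1$ disagree on exactly $j$
features then, for each of these features, $x$ copies the state of $y$ at rate
$r(j)/2$, where
\[
r(j):=\frac1j-\frac1F\quad\text{for }1\le j\le F
\qquad\text{and}\qquad r(0):=0.
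\]
Since $r(F)=0$, neighbors with nothing in common do not interact. Throughout,
the initial states $\eta_0(x,i)$ are independent and uniform on $\Z_q$.

The question is whether cultural differences survive in the long run. The system
\emph{fixates} if
\begin{equation}\label{eq:fixation}
P\bigl(t\mapsto\eta_t(x,i)\text{ is eventually constant}\bigr)=1
\quad\text{for all $x$ and $i$},
\end{equation}
and it \emph{clusters} if
\begin{equation}\label{eq:clustering}
\lim_{t\to\infty}P\bigl(\eta_t(x,i)=\eta_t(y,i)\bigr)=1
\quad\text{for all $x$, $y$ and $i$}.
\end{equation}

Simulations and a mean-field analysis led Vilone, Vespignani and Castellano
\cite{vvc} to predict consensus for $q<F$ and fragmentation for $F<q$. Lanchier
\cite{lanchier} proved clustering for $F=q=2$, and Lanchier and Schweinsberg
\cite{schweinsberg} extended this to $q=2$ and all $F$. In the other direction,
Lanchier \cite{lanchier} used an urn problem to show that, under condition
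\eqref{eq:omega} below, the expected final number of cultural domains on a
finite path grows linearly with its length. The infinite system was treated by
Lanchier and Scarlatos \cite{scarlatos}, to whom the next two theorems are due.

\begin{theorem}\label{th:general}
The system fixates and does not cluster whenever
\begin{equation}\label{eq:omega}
\omega(q,F):=q\Bigl(1-\frac1q\Bigr)^F-F\Bigl(1-\frac1q\Bigr)>0.
\end{equation}
\end{theorem}

Condition \eqref{eq:omega} reads $(1-1/q)^{F-1}>F/q$. It holds if $F\le cq$,
where $c\approx0.567$ solves $e^{-c}=c$. Indeed, in that case
$(F-1)/(q-1)<F/q\le c$, and the inequality $(1-1/q)^{q-1}>e^{-1}$ gives
$(1-1/q)^{F-1}>e^{-c}=c\ge F/q$. The second theorem covers the boundary case
$\omega(3,2)=0$.

\begin{theorem}\label{th:boundary}
The system with $F=2$ and $q=3$ fixates and does not cluster.
\end{theorem}

The purpose of this article is to give a short proof of both theorems. The proof
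in \cite{scarlatos} traces opinions back to their ancestors, adapts a fixation
criterion of Bramson and Griffeath \cite{bramson}, isolates a random space-time
region, and controls it through large deviation estimates for a sum of random
weights. A second set of weights and estimates is needed for
Theorem~\ref{th:boundary}. The later work of Lanchier and Moisson \cite{moisson}
on two features with unequal numbers of states uses laws of large numbers, but
keeps the ancestral paths, the criterion and the weights.

We use none of these constructions. Instead, we bound from below the probability
\[
\theta:=P\bigl(\eta_t(0,i)\ne\eta_t(1,i)\text{ for all $i$ and all }t\ge0\bigr).
\]
View the disagreements between neighbors as particles. Two neighbors in total
disagreement remain so until two particles annihilate between them. On average,
the system loses $q$ particles per annihilation, and it starts with $F(1-1/q)$
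particles per edge. This will give
\begin{equation}\label{eq:theta}
\theta\ \ge\ \Bigl(1-\frac1q\Bigr)^F-\frac Fq\Bigl(1-\frac1q\Bigr)
\ =\ \frac{\omega(q,F)}{q}.
\end{equation}
Theorem~\ref{th:general} follows because $\theta>0$ splits the line into finite
systems, and Theorem~\ref{th:boundary} because the inequality in
\eqref{eq:theta} is always strict.

Several ingredients come from earlier work. The particle representation is that
of \cite{lanchier,schweinsberg}, and the comparison between the supply of
particles and the cost of ending total disagreements underlies both the urn of
\cite{lanchier} and the weights of \cite{scarlatos}. Our contribution is to make
this comparison in expectation at one edge of the infinite system. Bounding a
number of local events by the decrease of a translation invariant density is how
Nanda, Newman and Stein \cite{nanda} control energy-lowering flips in
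zero-temperature Ising dynamics. It is a simple form of mass transport, which
Junge and Lyu \cite{junge} have applied to the survival of blockades in ballistic
annihilation. No result of these papers is assumed below.

\section{Coupling with charged random walks}\label{sec:coupling}

In this section, we construct the process and describe the motion of the
disagreements. Identify each edge with its midpoint $u\in\Z+1/2$, and define the
\emph{charge} of $u$ at level $i$ by
\[
\delta_t(u,i):=\eta_t(u+1/2,i)-\eta_t(u-1/2,i)\in\Z_q.
\]
The initial charges are independent and uniform on $\Z_q$. We say that there is
a \emph{particle} at $(u,i)$ when the charge there is nonzero, and set
\[
\xi_t(u,i):=\ind\{\delta_t(u,i)\ne0\}
\qquad\text{and}\qquad
\zeta_t(u):=\sum_{i=1}^F\xi_t(u,i).
\]
Thus $\zeta_0(u)$ is binomial with parameters $F$ and $1-1/q$. An edge with $F$
particles is a \emph{blockade}.

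We use the usual graphical representation \cite{harris}. For each vertex $x$,
neighbor $y$ and feature $i$, attach to $x$ a Poisson clock $(x,y,i)$ of rate
$1/2$, and give each of its rings a uniform mark $U\in(0,1)$. Clocks, marks and
initial states are all independent. When this clock rings at time $t$, vertex $x$
copies feature $i$ of $y$ provided $U\le r(\zeta_{t-}(u))$, where $u$ is the edge
joining $x$ and $y$. If $v$ is the other edge at $x$, the effect on the charges is
\begin{equation}\label{eq:move}
\bigl(\delta(u,i),\,\delta(v,i)\bigr)\ \longrightarrow\
\bigl(0,\ \delta(u,i)+\delta(v,i)\bigr),
\end{equation}
because their sum $\eta(x+1,i)-\eta(x-1,i)$ does not change. In other words, the
particle at $(u,i)$, if there is one, \emph{jumps} to $(v,i)$. If $(v,i)$ is
already occupied, we call the jump a \emph{collision at $v$}. The collision is an
\emph{annihilation} if the two charges add up to zero, which leaves no particle,
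and a \emph{coalescence} otherwise, which leaves one.

For fixed $t$, there are almost surely infinitely many vertices on both sides of
the origin none of whose clocks rings by time $t$. They divide the edges into
finite \emph{blocks}. Up to time $t$, each block is affected by finitely many
rings, and each ring reads and modifies charges in one block only. In particular,
the process is well defined.

The next lemma shows that a collision is an annihilation with probability
$1/(q-1)$. This value is familiar from the zero-temperature Potts chain
\cite{derrida}, and was obtained for the Axelrod model in
\cite{lanchier,scarlatos} by tracing ancestors. Here it follows directly from
\eqref{eq:move}.

\begin{lemma}\label{lem:charges}
Fix $t\ge0$. Given $\xi_t$, the charges of the particles at time $t$ are
independent and uniform on $\Z_q\setminus\{0\}$.
\end{lemma}

\begin{proof}
It is enough to prove this conditionally on the clocks and marks. The blocks are
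then fixed and evolve independently, and the property holds at time $0$. So we
only have to check that, within one block, it is preserved by one ring.

Condition on the positions of the particles just before the ring. They determine
whether a jump occurs and whether it is a collision. If there is no collision,
the charges are unchanged, except that one of them may move. If there is a
collision, two charges $a$ and $b$ are replaced by $a+b$, which is independent of
the other charges. Each $z\ne0$ equals $a+b$ for exactly $q-2$ of the $(q-1)^2$
equally likely pairs $(a,b)$, one for each $a\notin\{0,z\}$. Hence, in case of a
coalescence, the new charge is uniform on $\Z_q\setminus\{0\}$. In every case,
given the positions both before and after the ring, the remaining particles have
independent uniform nonzero charges. Averaging over the positions before the ring
completes the proof.
\end{proof}

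\section{Permanent blockades imply fixation}\label{sec:fixation}

Call an edge a \emph{permanent blockade} if it is a blockade at all times
$t\ge0$. Each edge has this property with probability $\theta$. The following
lemma reduces both theorems to the positivity of $\theta$. The martingale in its
proof is the classical one for the voter model; see \cite{boudourides} for its
use in the Axelrod model on finite graphs and \cite{scarlatos} for a variant.

\begin{lemma}\label{lem:fixation}
If $\theta>0$, then the system fixates and does not cluster.
\end{lemma}

\begin{proof}
Since $P(\eta_t(0,1)\ne\eta_t(1,1))\ge\theta$ for all $t$, property
\eqref{eq:clustering} fails.

For a finite interval $I\subset\Z$, consider the model on $I$ obtained from the
same initial states by keeping only the clocks $(x,y,i)$ with $x,y\in I$. In this
model, the number of vertices whose feature $i$ is in state $a$ is a bounded
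martingale, since $x$ copies $y$ at the same rate as $y$ copies $x$, with the
opposite effect. It converges almost surely and, being an integer, is eventually
constant. Every change of state alters one of these $Fq$ counts. Thus, almost
surely, the model on $I$ is eventually constant for all of the countably many
intervals $I$.

The set of permanent blockades is a translation equivariant function of the
initial cultures and marked clocks of the vertices, which form an i.i.d.\
sequence. By the ergodic theorem, this set almost surely has density $\theta>0$
on both half-lines. Every vertex therefore lies in a finite interval $I$ bounded
by two permanent blockades. Nothing is ever copied across these two edges, so
$\eta_t$ coincides on $I$ with the model on $I$. This proves
\eqref{eq:fixation}.
\end{proof}

\section{Proof of Theorem \ref{th:general}}\label{sec:general}

By Lemma~\ref{lem:fixation}, it remains to establish \eqref{eq:theta}. Fix the
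edge $u=1/2$. Let $C_t$ and $A_t$ be the numbers of collisions and of
annihilations at $u$ up to time $t$, and let $A_\infty:=\lim_{t\to\infty}A_t$.

\begin{lemma}\label{lem:count}
We have $q\,EA_\infty\le E\zeta_0(u)=F(1-1/q)$.
\end{lemma}

\begin{proof}
Let $J_t(v,w)$ be the number of jumps from edge $v$ to edge $w$ up to time $t$.
Like $C_t$ and $A_t$, it is bounded by a Poisson variable, hence integrable. A
jump out of $u$ changes $\zeta(u)$ by $-1$. A jump onto $u$ changes it by $+1$ if
there is no collision, by $0$ if there is a coalescence, and by $-1$ if there is
an annihilation. Therefore,
\[
\zeta_t(u)=\zeta_0(u)+\sum_{v=u\pm1}\bigl(J_t(v,u)-J_t(u,v)\bigr)-C_t-A_t.
\]
By translation invariance, $EJ_t(u\mp1,u)=EJ_t(u,u\pm1)$, so the sum has mean
zero and
\begin{equation}\label{eq:balance}
EC_t+EA_t=E\zeta_0(u)-E\zeta_t(u)\le E\zeta_0(u).
\end{equation}
At time $s$, collisions at $u$ caused by a jump from $(v,i)$, where $v=u\pm1$,
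occur at rate
\[
\lambda_s(v,i):=\tfrac12\,r(\zeta_s(v))\,\xi_s(v,i)\,\xi_s(u,i),
\]
which is a function of $\xi_s$. By Lemma~\ref{lem:charges}, given $\xi_s$, the
charges of two distinct particles add up to zero with probability $1/(q-1)$.
Since the mean number of transitions of a given kind is the time integral of
their mean rate,
\begin{align*}
EA_t&=\sum_{v,i}\int_0^t
E\bigl[\lambda_s(v,i)\,\ind\{\delta_s(v,i)+\delta_s(u,i)=0\}\bigr]\,ds\\
&=\frac1{q-1}\sum_{v,i}\int_0^tE\lambda_s(v,i)\,ds=\frac{EC_t}{q-1}.
\end{align*}
The left-hand side of \eqref{eq:balance} is thus $q\,EA_t$, and the lemma follows
by monotone convergence.
\end{proof}

No particle jumps out of a blockade, because $r(F)=0$, and every jump onto a
blockade is a collision. Since a coalescence leaves the blockade intact, only an
annihilation can destroy it. Hence
\begin{equation}\label{eq:pathwise}
\ind\{u\text{ is a permanent blockade}\}\ \ge\ \ind\{\zeta_0(u)=F\}-A_\infty.
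\end{equation}
Taking expectations and applying Lemma~\ref{lem:count} gives \eqref{eq:theta}.
So $\theta>0$ when $\omega(q,F)>0$, and Theorem~\ref{th:general} follows from
Lemma~\ref{lem:fixation}.

\section{The case $F=2$ and $q=3$}\label{sec:boundary}

As in \cite{scarlatos}, the extra room needed when $\omega(q,F)=0$ comes from
collisions away from the blockades. In our setting, it suffices to exhibit one of
them. Let $G$ be the event that
\begin{itemize}
\item $\eta_0(-1)=\eta_0(1)$, and $\eta_0(0)$ differs from this culture in
feature $1$ and no other;
\item among the clocks of the vertices $-1$, $0$ and $1$, the first to ring is
$(x,y,i)=(0,-1,1)$, and the mark of this ring is at most $r(1)=1-1/F$.
\end{itemize}
The two conditions are independent and each has positive probability, so
$P(G)>0$. On $G$, we have $\zeta_0(u)=1<F$, and this first ring causes an
annihilation at $u=1/2$. The left-hand side of \eqref{eq:pathwise} is then $0$
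while the right-hand side is at most $-1$. Taking expectations in
\eqref{eq:pathwise} now gives
\[
\theta\ \ge\ \frac{\omega(q,F)}q+P(G).
\]
Since $\omega(3,2)=0$, we get $\theta>0$ for $F=2$ and $q=3$, and
Theorem~\ref{th:boundary} follows from Lemma~\ref{lem:fixation}.

\end{document}
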